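# Computably encodable compact sets and the strength of the open Ramsey theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $K\subseteq\omega^\omega$ is *computably encodable* if every infinite set of integers has an infinite subset that computes a member of $K$. Solovay proved that the encodable singletons are exactly the hyperarithmetic ones. We prove that an arbitrary $\sigma$-compact set is computably encodable if and only if it has a hyperarithmetic member. It follows that closed choice on Baire space is not Weihrauch reducible to the open Ramsey theorem, which answers two questions of Marcone and Valenti. The separation holds even for non-uniform reductions, and even against the Ramsey theorem for analytic sets.

## 1. Introduction

### 1.1 The problem

Write $[X]^\omega$ for the family of infinite subsets of $X$. An infinite set $H$ *lands in* $P\subseteq[\omega]^\omega$ if $[H]^\omega\subseteq P$, and *avoids* $P$ if $[H]^\omega\cap P=\emptyset$. In either case $H$ is *homogeneous* for $P$. For a boldface pointclass $\Gamma$, whose members are given by codes, there are three associated problems [MV, MO]:

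- $\Gamma\text{-}\mathsf{RT}$: given $P\in\Gamma$, find a homogeneous set.
- $\mathsf{wFindHS}_\Gamma$: the restriction of $\Gamma\text{-}\mathsf{RT}$ to those $P$ that no set avoids.
- $\mathsf{FindHS}_\Gamma$: given $P\in\Gamma$ in which some set lands, find such a set.

Closed choice $\mathsf C_{\omega^\omega}$ is the problem of finding a path through an ill-founded tree on $\omega$. Its restriction to trees with exactly one path is $\mathsf{UC}_{\omega^\omega}$. These are the two basic Weihrauch degrees at the level of $\mathrm{ATR}_0$, the system to which the open Ramsey theorem is equivalent. Marcone and Valenti left open the following questions ([MV, §6]; see also [V]).

> **Q1.** Is $\mathsf{wFindHS}_{\Pi^0_1}\equiv_W\mathsf C_{\omega^\omega}$?
>
> **Q2.** Is $\mathsf C_{\omega^\omega}\le_W\Sigma^0_1\text{-}\mathsf{RT}$?

Call $D\subseteq[\omega]^\omega$ *dense* if every infinite set has a subset in $D$. Call a problem *dense* if each of its solution sets is dense. The theorems of Galvin–Prikry [GP] and Silver [Si] apply inside any infinite set. So $\Gamma\text{-}\mathsf{RT}$ and $\mathsf{wFindHS}_\Gamma$ are dense whenever $\Gamma$ consists of analytic sets.

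All these dense problems, and their parallelizations, reduce to a single problem $\mathsf{GP}$: given analytic sets $P_0,P_1,\dots$, find $\{y_0<y_1<\cdots\}$ such that $\{y_j:j\ge n\}$ is homogeneous for $P_n$ for every $n$. Diagonalizing a nested sequence of homogeneous sets shows that $\mathsf{GP}$ is dense too.

### 1.2 Previous results

To my knowledge, the best earlier results are the following.

1. **Marcone and Valenti** [MV] proved
$$\Delta^0_1\text{-}\mathsf{RT}\equiv_W\mathsf{UC}_{\omega^\omega}<_W\mathsf{wFindHS}_{\Pi^0_1}\le_W\mathsf C_{\omega^\omega},\qquad \Sigma^0_1\text{-}\mathsf{RT}\not\le_W\mathsf C_{\omega^\omega}.$$
They also showed that $\mathsf{wFindHS}_{\Pi^0_1}$ followed by one use of weak König's lemma solves $\mathsf C_{\omega^\omega}$.
2. **Solovay** [So] proved that $\{x\}$ is computably encodable if and only if $x$ is hyperarithmetic.
3. **Monin and Patey** [MP, Theorem 2.1] showed that a computably encodable compact set has a nonempty $\Sigma^1_1$ subset. They proved that this condition characterizes the weaker notion of $\Pi^0_1$ encodability.
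4. **Marcone and Osso** [MO] deduced from Solovay's theorem that the hyperjump is not Weihrauch reducible to $\Sigma^0_\alpha\text{-}\mathsf{RT}$ for any countable $\alpha$.

The limitations in items 2–4 do not separate Ramsey's theorem from $\mathsf C_{\omega^\omega}$, because $\mathsf C_{\omega^\omega}$ shares them. Indeed, if a compact set $K$ has no nonempty $\Sigma^1_1$ subset, then every computable ill-founded tree has a path that computes no member of $K$ [MP, Theorem 2.3]. The missing case is that of a nonempty compact $\Sigma^1_1$ set with no hyperarithmetic member.

### 1.3 New results

**Theorem 1.** Let $p\in\omega^\omega$, and let $K\subseteq\omega^\omega$ be a countable union of compact sets. Suppose that $K$ has no $\Delta^1_1(p)$ member. Then there is an infinite set $G$ such that, for all $Y\in[G]^\omega$ and all $Z\in\Delta^1_1(p)$, the join $Z\oplus Y$ computes no member of $K$.

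Consequently, a $\sigma$-compact set is computably encodable if and only if it has a hyperarithmetic member.

No effectivity assumption is made on $K$.

**Theorem 2.** There are a computable ill-founded tree $T$ and an infinite set $G$, computable from Kleene's $\mathcal O$, such that no subset of $G$ computes a path through $T$.

Hence $\mathsf C_{\omega^\omega}$ is not Weihrauch reducible, or even computably reducible, to any dense problem. In particular, **Q1 and Q2 both have negative answers**:
$$\mathsf{UC}_{\omega^\omega}<_W\mathsf{wFindHS}_{\Pi^0_1}<_W\mathsf C_{\omega^\omega},$$
and $\Sigma^0_1\text{-}\mathsf{RT}$ is Weihrauch incomparable with $\mathsf C_{\omega^\omega}$.

For uniform reductions we determine exactly which compact-valued problems Ramsey's theorem solves.

**Theorem 3.** Let $f$ be a problem all of whose solution sets are compact subsets of $\omega^\omega$. The following are equivalent:

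1. $f\le_W g$ for some dense problem $g$;
2. $f\le_W\mathsf{UC}_{\omega^\omega}$;
3. $f\le_W\Delta^0_1\text{-}\mathsf{RT}$.

Moreover, neither analytic choice on two points, $\Sigma^1_1\text{-}\mathsf C_2$, nor Goh's two-sided transfinite recursion $\mathsf{ATR}_2$ is Weihrauch reducible to a dense problem.

As a complement, Section 7 determines the degree of the non-dense problem $\mathsf{FindHS}_{\Sigma^0_1}$ by a separate, elementary argument.

### 1.4 The method and its sources

The key idea comes from the proof by Anglès d'Auriac and Kihara [AK] that $\mathsf{ATR}_2$ does not reduce to parallelized $\Sigma^1_1$ choice on $\omega$. Suppose a functional answers a two-sided question on a $\Sigma^1_1$ product set. Homogeneity of the product lets one *commit* the functional to one answer, and the possibility of a given commitment is a $\Pi^1_1$ condition. Then $\Sigma^1_1$ separation selects correct answers hyperarithmetically, which contradicts an inseparability theorem.

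Our solution sets need not be products or $\Sigma^1_1$. To defeat non-uniform reductions, we also need commitments that are coherent across all output digits, all functionals and all finite initial segments. We obtain them from one $\Pi^1_1$ filter, used at every coordinate. The separation step of [AK] becomes the statement that this filter is prime on $\Pi^1_1$ sets.

The use of trees that branch into a filter goes back to Louveau's proof of Silver's theorem [L]. The rank argument is of the kind introduced by Baumgartner and Dordal [BD].

## 2. Conventions and standard facts

We identify subsets of $\omega$ with their increasing enumerations when they are used as oracles. Passing to names, we regard problems as partial multivalued functions on $\omega^\omega$. Then $f\le_W g$ means that there are Turing functionals $\Theta,\Psi$ such that, for each $p\in\operatorname{dom}f$, we have $\Theta(p)\in\operatorname{dom}g$ and $\Psi(p\oplus y)\in f(p)$ for all $y\in g(\Theta(p))$. *Computable reducibility* allows $\Theta$ to depend on $p$, and $\Psi$ to depend on $p$ and $y$.

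Let $\mathrm{WO}^p$ be the set of indices of $p$-computable well-orders, and let $|a|$ be the order type of $a\in\mathrm{WO}^p$. We use the usual closure properties of $\Pi^1_1$ and the following classical facts [Mos, Sa].

- **(H1)** The relation $a\in\mathrm{WO}^p$ is $\Pi^1_1$. There is a computable $h$ such that every $\Pi^1_1(p)$ subset of $\omega$ equals $\{n:h(e,n)\in\mathrm{WO}^p\}$ for some $e$.
- **(H2)** There are a $\Sigma^1_1$ formula and a $\Pi^1_1$ formula in $(p,a,b)$ that, whenever $a\in\mathrm{WO}^p$, both express "$b\in\mathrm{WO}^p$ and $|b|<|a|$". The same holds with $\le$ in place of $<$.
- **(H3)** If $S\subseteq\mathrm{WO}^p$ is $\Sigma^1_1(p)$, then some $a\in\mathrm{WO}^p$ has $|b|<|a|$ for all $b\in S$.
- **(H4)** Any two disjoint $\Sigma^1_1(p)$ subsets of $\omega$ are separated by a $\Delta^1_1(p)$ set.
- **(H5)** A total function $\omega\to\omega$ with $\Pi^1_1(p)$ graph is $\Delta^1_1(p)$.
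- **(H6)** There are disjoint $\Pi^1_1$ sets $A_0,A_1\subseteq\omega$ that no $\Delta^1_1$ set separates.

Fix $A_0,A_1$ as in (H6), and put
$$\mathrm{Sep}=\{x\in2^\omega:\ \forall n\ \forall i<2\ (n\in A_i\to x(n)=i)\}.$$
This is a nonempty compact $\Sigma^1_1$ set with no hyperarithmetic member.

## 3. A $\Pi^1_1$ filter that is prime on $\Pi^1_1$ sets

**Lemma 4.** There are filters $\mathcal F_p$ on $\omega$, for $p\in\omega^\omega$, such that:

(a) $\mathcal F_p$ contains every cofinite set, and $\emptyset\notin\mathcal F_p$;

(b) the relation "$Q\in\mathcal F_p$" is $\Pi^1_1$ in $(p,Q)$;

(c) if a finite union of $\Pi^1_1(p)$ sets belongs to $\mathcal F_p$, then so does one of them.

For a single oracle, one could take the sets that almost contain the complement of a maximal $\Pi^1_1(p)$ set, which exists by Kreisel and Sacks [KS]. We give a direct construction that is uniform in $p$.

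*Proof.* A *code* is a number $c=\langle a,e\rangle$ with $a\in\mathrm{WO}^p$. Put $\|c\|=|a|$ and
$$H_c=\{n: h(e,n)\in\mathrm{WO}^p\text{ and }|h(e,n)|<|a|\}.$$
Each $H_c$ is $\Delta^1_1(p)$ by (H2). Conversely, let $H$ be $\Delta^1_1(p)$, and choose $e$ for $H$ by (H1). Applying (H3) to $\{h(e,n):n\in H\}$ gives an $a$ with $H=H_{\langle a,e\rangle}$.

Well-order the codes by letting $d\prec c$ if $(\|d\|,d)$ precedes $(\|c\|,c)$ lexicographically. By recursion along $\prec$, declare $c$ *accepted* if
$$H_c\cap\bigcap_{d\in E}H_d\ \text{ is infinite for every finite set $E$ of accepted codes }d\prec c. \tag{1}$$
The empty intersection is $\omega$. Let $Q\in\mathcal F_p$ if $Q$ contains all but finitely many elements of $\bigcap_{c\in E}H_c$, for some finite set $E$ of accepted codes. This family is closed under supersets and finite intersections.

**(a)** Taking $E=\emptyset$ gives the cofinite sets. If $E\neq\emptyset$, then $\bigcap_{c\in E}H_c$ is infinite, by (1) for the $\prec$-largest member of $E$. So $\emptyset\notin\mathcal F_p$.

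**(b)** For a code $c$, let $R_c$ be the join of the three sets
$$\{d:d\preceq c\},\qquad\{\langle d',d\rangle:d'\prec d\preceq c\},\qquad\{\langle d,n\rangle:d\preceq c,\ n\in H_d\}.$$
By (H2), there are a $\Sigma^1_1$ formula $\sigma(p,c,m)$ and a $\Pi^1_1$ formula $\pi(p,c,m)$ that both express $m\in R_c$ whenever $c$ is a code. So for codes $c$, the statement "$R=R_c$" is expressed by the $\Sigma^1_1$ formula
$$\forall m\,\big[(m\in R\to\sigma(p,c,m))\wedge(\pi(p,c,m)\to m\in R)\big].$$

There is an arithmetical formula $\theta(R,A)$ which, for $R=R_c$, says that $A\subseteq\{d:d\preceq c\}$ and that membership in $A$ obeys the acceptance rule (1) at every $d\preceq c$. By transfinite induction, the only $A$ satisfying $\theta(R_c,A)$ is the set of accepted codes $d\preceq c$. Hence $c$ is an accepted code if and only if
$$c\text{ is a code}\ \wedge\ \forall R\,\forall A\,\big[(R=R_c\wedge\theta(R,A))\to c\in A\big].$$
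This is $\Pi^1_1$ in $(p,c)$.

Finally, $Q\in\mathcal F_p$ if and only if there are a finite set $E$ of accepted codes and a number $m$ such that
$$\forall n\ge m\ \big(n\in Q\ \vee\ \exists c\in E\ (n\notin H_c)\big).$$
Using the $\Sigma^1_1$ definition of $H_c$, this is $\Pi^1_1$ in $(p,Q)$.

**(c)** First, $\mathcal F_p$ contains each $\Delta^1_1(p)$ set $H_c$ or its complement. If $c$ is accepted, then $H_c\in\mathcal F_p$. Otherwise the failure of (1) gives $\omega\setminus H_c\in\mathcal F_p$.

Now let $Q_0,Q_1$ be $\Pi^1_1(p)$ with $Q_0\cup Q_1\in\mathcal F_p$. By the definition of $\mathcal F_p$, this union contains a $\Delta^1_1(p)$ set $H\in\mathcal F_p$. The sets $H\setminus Q_1$ and $H\setminus Q_0$ are disjoint and $\Sigma^1_1(p)$. By (H4), some $\Delta^1_1(p)$ set $S$ contains the first and is disjoint from the second. Then
$$H\cap S\subseteq Q_0,\qquad H\setminus S\subseteq Q_1.$$
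Since $S$ or its complement is in $\mathcal F_p$, so is $Q_0$ or $Q_1$. The general case follows by induction. ∎

## 4. Committing and avoiding

Fix $p$, and write $\mathcal F=\mathcal F_p$. A *node* is a finite subset of $\omega$. For a set $S$ of nodes and a node $s$, let
$$S(s)=\{k>\max s: s\cup\{k\}\in S\},$$
where $\max\emptyset=-1$. Call $S$ *saturated* if $s\in S$ whenever $S(s)\in\mathcal F$. An intersection of saturated sets is saturated, so every set $B$ of nodes has a least saturated superset $\operatorname{cl}(B)$. We write $\operatorname{cl}_p(B)$ when $p$ varies. Note that $\operatorname{cl}(\emptyset)=\emptyset$.

**Lemma 5.**

(a) If the relation $s\in B^p_j$ is $\Pi^1_1$ in $(p,j,s)$, then so is the relation $s\in\operatorname{cl}_p(B^p_j)$.

(b) If $B_0,\dots,B_r$ are $\Pi^1_1(p)$, then $\operatorname{cl}(\bigcup_iB_i)=\bigcup_i\operatorname{cl}(B_i)$.

(c) If $B_0,B_1$ are disjoint and closed under end-extension, then $\operatorname{cl}(B_0)\cap\operatorname{cl}(B_1)=\emptyset$.

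*Proof.* **(a)** We have $s\in\operatorname{cl}_p(B_j^p)$ if and only if $s$ belongs to every set $S$ that satisfies
$$\forall t\,\big[(t\in B^p_j\ \vee\ S(t)\in\mathcal F_p)\to t\in S\big].$$
The displayed condition is $\Sigma^1_1$ by Lemma 4(b). So the whole statement is $\Pi^1_1$.

**(b)** It suffices to show that $\bigcup_i\operatorname{cl}(B_i)$ is saturated. Suppose $\bigcup_i\operatorname{cl}(B_i)(s)\in\mathcal F$. Each set $\operatorname{cl}(B_i)(s)$ is $\Pi^1_1(p)$ by (a), so one of them is in $\mathcal F$ by Lemma 4(c). For that $i$, we have $s\in\operatorname{cl}(B_i)$.

**(c)** The set $\operatorname{cl}(B)$ is the union of the increasing transfinite sequence
$$B^\alpha=B\cup\Big\{s:\Big(\bigcup_{\beta<\alpha}B^\beta\Big)(s)\in\mathcal F\Big\}.$$
Define the *$B$-rank* of $s\in\operatorname{cl}(B)$ as the least $\alpha$ with $s\in B^\alpha$. The nodes of rank $0$ are the members of $B$. If $s$ has positive rank, then $s\cup\{k\}$ has smaller rank for a set of $k$ in $\mathcal F$. If $s$ has rank $0$ and $B$ is closed under end-extension, then $s\cup\{k\}$ has rank $0$ for all $k>\max s$.

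Suppose $s$ lies in both closures. Since $\mathcal F$ is a proper filter, some one-point end-extension of $s$ lies in both closures, with each of its two ranks either smaller than before or still $0$. After finitely many such steps both ranks are $0$. This gives a node in $B_0\cap B_1$, a contradiction. ∎

The next lemma avoids countably many $\Pi^1_1(p)$ sets along all subsets of one infinite set.

**Lemma 6.** Suppose that, for each $i\in\omega$ and each node $s$, we are given a $\Pi^1_1(p)$ set $B_{i,s}$ of nodes with $s\notin\operatorname{cl}(B_{i,s})$. No uniformity is assumed. Then there is a set $G=\{g_0<g_1<\cdots\}$ such that, writing $G_i=\{g_j:j<i\}$,
$$s\cup t\notin B_{i,s}\quad\text{for all $i$, all $s\subseteq G_i$ and all finite }t\subseteq G\setminus G_i.$$

*Proof.* We choose the $g_m$ recursively, maintaining
$$s\cup t\notin\operatorname{cl}(B_{i,s})\quad\text{for all }i\le m,\ s\subseteq G_i,\ t\subseteq G_m\setminus G_i. \tag{$*_m$}$$
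The hypothesis gives $(*_0)$.

Assume $(*_m)$. It concerns finitely many triples $(i,s,t)$. For each of them, the set $\operatorname{cl}(B_{i,s})(s\cup t)$ is $\Pi^1_1(p)$ by Lemma 5(a). It is not in $\mathcal F$, because $\operatorname{cl}(B_{i,s})$ is saturated and omits $s\cup t$. By Lemma 4(c), the union $N$ of these sets is not in $\mathcal F$. In particular, $N$ is not cofinite.

Let $g_m$ be the least number above $\max G_m$ that is not in $N$. For $i\le m$, condition $(*_{m+1})$ follows from $(*_m)$ if $g_m\notin t$, and from the choice of $g_m$ if $g_m\in t$. For $i=m+1$ we have $t=\emptyset$, so it follows from the hypothesis. ∎

Now fix a Turing functional $\Phi$ and a real $Z\in\Delta^1_1(p)$. For $\tau\in\omega^{<\omega}$, let $W_\tau$ be the set of nodes $s$ such that, for every $j<|\tau|$, the computation $\Phi(Z\oplus s)(j)$ halts with value $\tau(j)$ without reading beyond the end of $s$.

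The sets $W_\tau$ are uniformly c.e. in $Z$, hence uniformly $\Pi^1_1(p)$. They are closed under end-extension, and $W_\tau\cap W_{\tau'}=\emptyset$ when $\tau$ and $\tau'$ are incompatible. Say that $s$ *commits to* $\tau$ if $s\in\operatorname{cl}(W_\tau)$.

For compact $K\subseteq\omega^\omega$, put
$$K{\upharpoonright}n=\{x{\upharpoonright}n:x\in K\},\qquad W(K,n)=\bigcup_{\tau\in K\upharpoonright n}W_\tau .$$
By compactness this union is finite. So each $W(K,n)$ is $\Pi^1_1(p)$, however complicated $K$ is.

**Lemma 7.** Let $K$ be compact, and suppose that $s\in\operatorname{cl}(W(K,n))$ for every $n$. Then the union of the strings to which $s$ commits is a $\Delta^1_1(p)$ member of $K$.

*Proof.* By Lemma 5(c), the strings to which $s$ commits are pairwise compatible. By Lemma 5(b), they include a member of $K{\upharpoonright}n$ for every $n$. So their union $x$ is a total function, and $x{\upharpoonright}n\in K{\upharpoonright}n$ for all $n$. Since $K$ is closed, $x\in K$. Finally,
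$$x(j)=v\iff\exists\tau\,\big(|\tau|>j\ \wedge\ \tau(j)=v\ \wedge\ s\in\operatorname{cl}(W_\tau)\big). \tag{2}$$
This relation is $\Pi^1_1(p)$ by Lemma 5(a). So $x$ is $\Delta^1_1(p)$ by (H5). ∎

## 5. The non-uniform theorems

**Proof of Theorem 1.** Write $K$ as a countable union of compact pieces. List as $(\Phi_i,Z_i,K_i)_{i\in\omega}$ all triples consisting of a Turing functional, a $\Delta^1_1(p)$ real and one of these pieces. Let $W^i_\tau$ and $W^i(K_i,n)$ be the sets defined above from $\Phi_i$ and $Z_i$.

No $K_i$ has a $\Delta^1_1(p)$ member. By Lemma 7, for every $i$ and every node $s$ there is therefore a number $n(i,s)$ such that the set
$$B_{i,s}=W^i(K_i,n(i,s))$$
satisfies $s\notin\operatorname{cl}(B_{i,s})$. Let $G$ be given by Lemma 6.

Suppose that $Y\in[G]^\omega$ and that $x=\Phi_i(Z_i\oplus Y)$ is total and belongs to $K_i$. The node $s=Y\cap G_i$ is an initial segment of $Y$. Every sufficiently long initial segment of $Y$ lies in $W^i_{x\upharpoonright n(i,s)}\subseteq B_{i,s}$, and has the form $s\cup t$ with $t\subseteq G\setminus G_i$. This contradicts the choice of $G$ and proves the first assertion.

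Taking $p$ computable, we see that an encodable $\sigma$-compact set has a hyperarithmetic member. The converse holds because every hyperarithmetic real is computably encodable [So]. ∎

**Proof of Theorem 2.** Run the preceding construction with $p$ and every $Z_i$ equal to the zero function, with every $K_i=\mathrm{Sep}$, and with $(\Phi_i)$ the standard list of functionals. No infinite subset of the resulting $G$ computes a member of $\mathrm{Sep}$. Neither does a finite subset, since $\mathrm{Sep}$ has no computable member.

We check that $G\le_T\mathcal O$. The finite set $\mathrm{Sep}{\upharpoonright}n$ is computable from $A_0\oplus A_1$, hence from $\mathcal O$, uniformly in $n$. From this finite set and $i$, Lemma 5(a) gives a $\Pi^1_1$ index for $\operatorname{cl}(W^i(\mathrm{Sep},n))$. So $\mathcal O$ can search for $n(i,s)$. It can then decide membership in the set $N$ in the proof of Lemma 6, and so find each $g_m$.

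Since $\mathrm{Sep}$ is nonempty and $\Sigma^1_1$, there is a computable ill-founded tree $T$ all of whose paths have the form $x\oplus w$ with $x\in\mathrm{Sep}$. No subset of $G$ computes a path through $T$.

Every instance of a dense problem has a solution $Y\subseteq G$, and $T\oplus Y$ computes no path through $T$. So $\mathsf C_{\omega^\omega}$ is not computably reducible to any dense problem. The last assertions of the theorem now follow from the results of [MV] quoted in §1.2. ∎

Here are two further consequences.

**Corollary 8.** There is an infinite set no subset of which computes a $\Pi^1_1$-Martin-Löf random real.

*Proof.* There is a universal $\Pi^1_1$-Martin-Löf test, and no hyperarithmetic real passes it [HN]. So the $\Pi^1_1$-Martin-Löf random reals form an $F_\sigma$ subset of $2^\omega$ with no hyperarithmetic member. Apply Theorem 1. ∎

Monin and Patey [MP] obtained this conclusion for a closed set of reals that are Martin-Löf random relative to $\mathcal O$, a strictly stronger randomness notion.

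Let $\mathsf{WWKL}$ be weak König's lemma for trees of positive measure. Write $f\star g$ for the compositional product, which applies $g$ and then $f$.

**Corollary 9.** If $g$ is dense, then $\mathsf C_{\omega^\omega}\not\le_W\mathsf{WWKL}\star g$.

*Proof.* Take $G$ and $T$ from the proof of Theorem 2, and let $Y\in[G]^\omega$. We claim that, for almost every $R\in2^\omega$, the join $Y\oplus R$ computes no member of $\mathrm{Sep}$. We use the majority argument of Jockusch and Soare [JS].

If the claim fails, Lebesgue density gives a functional $\Phi$ and a cylinder in which $\Phi(Y\oplus R)\in\mathrm{Sep}$ holds with relative measure greater than $3/4$. Given $n$, search for an $i<2$ such that $\Phi(Y\oplus R)(n)=i$ holds with relative measure greater than $1/4$. This $Y$-computable search halts, and its result is $j$ whenever $n\in A_j$. So $Y$ computes a member of $\mathrm{Sep}$, a contradiction.

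In a purported reduction applied to $T$, answer the instance of $g$ with some $Y\subseteq G$. Then answer the instance of $\mathsf{WWKL}$ with a path outside the null set of the claim. These answers together compute no path through $T$. ∎

**Sharpness.** The following construction is Solovay's [So]. For $T$ as in Theorem 2, let
$$D=\big\{\{y_0<y_1<\cdots\}:\ T\text{ has a path }w\text{ with }w(j)\le y_j\text{ for all }j\big\}.$$
The set $D$ is dense, and it is $\Pi^0_1$ by König's lemma. If $Y\in D$, then every degree that is PA over $Y$, and in particular $Y'$, computes a path through $T$. So $D$ has no hyperarithmetic member.

Thus Theorem 1 fails for closed subsets of Baire space, even for $\Pi^0_1$ ones. For $K=\mathrm{Sep}$ it also fails if $Y$ is replaced by any degree that is PA over $Y$.

## 6. The uniform theorem

**Proposition 10.** Suppose that $f$ has compact solution sets, $g$ is dense, and $f\le_W g$. Then there is a $\Pi^1_1$ relation $R(p,j,v)$ such that, for every $p\in\operatorname{dom}f$, the relation $R(p,\cdot,\cdot)$ is the graph of a function $x^p\in f(p)$.

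*Proof.* Let $\Theta,\Psi$ witness the reduction. Define $W^p_\tau$ and $W^p(K,n)$ as in Section 4, with $\Phi=\Psi$ and $Z=p$. Let $R(p,j,v)$ be the right side of (2) for these sets, with $s=\emptyset$. By Lemma 5(a), $R$ is $\Pi^1_1$ in $(p,j,v)$.

Fix $p\in\operatorname{dom}f$, and let $K=f(p)$. By Lemma 7, it suffices to show that $\emptyset\in\operatorname{cl}_p(W^p(K,n))$ for every $n$.

Suppose this fails for some $n$. Apply Lemma 6 with $B_{0,\emptyset}=W^p(K,n)$ and all other $B_{i,s}$ empty. This gives an infinite $G$ with no finite subset in $W^p(K,n)$. By density, some $Y\in[G]^\omega$ belongs to $g(\Theta(p))$. Then $\Psi(p\oplus Y)\in K$, so an initial segment of $Y$ lies in $W^p(K,n)$. This is a contradiction. ∎

**Proof of Theorem 3.** Assume (1), and take $R$ from Proposition 10. For $p\in\operatorname{dom}f$,
$$\{x^p\}=\{x:\forall j\,\forall v\,(R(p,j,v)\to x(j)=v)\}.$$
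This is a $\Sigma^1_1(p)$ singleton, with a code uniformly computable from $p$. Finding the member of an analytic singleton is Weihrauch equivalent to $\mathsf{UC}_{\omega^\omega}$ [KMP, Theorem 3.11]. So (2) holds. Next, (2) implies (3) because $\mathsf{UC}_{\omega^\omega}\equiv_W\Delta^0_1\text{-}\mathsf{RT}$ [MV]. Finally, (3) implies (1) because $\Delta^0_1\text{-}\mathsf{RT}$ is dense.

For the two non-reductions, represent an answer $i<2$ by the sequence $i,0,0,\dots$. Then two-valued problems have compact solution sets.

The problem $\Sigma^1_1\text{-}\mathsf C_2$ asks for a member of a nonempty analytic subset of $\{0,1\}$. The nonempty sets $\{i<2:n\notin A_{1-i}\}$ have uniformly computable analytic codes $p_n$. If $\Sigma^1_1\text{-}\mathsf C_2$ reduced to a dense problem, then $n\mapsto x^{p_n}(0)$ would be a member of $\mathrm{Sep}$ with $\Pi^1_1$ graph. This contradicts (H5) and (H6).

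The problem $\mathsf{ATR}_2$ [Go] takes a linear order and asks for either a jump hierarchy on it, tagged $0$, or an infinite descending sequence, tagged $1$. We use the same two facts as [AK], where references are given.

- (Friedman) A computable linear order that carries a jump hierarchy has no hyperarithmetic descending sequence.
- (Harrington) No $\Delta^1_1$ set contains every index of a computable well-order and omits every index of a computable linear order with a hyperarithmetic descending sequence.

Suppose $\mathsf{ATR}_2$ reduced to a dense problem. Apply Proposition 10 to the problem of finding the tag of some solution. Being an index $e$ of a computable linear order $L_e$ is arithmetical, so the set of such $e$ with $x^{L_e}(0)=0$ is $\Delta^1_1$. This set contains all indices of well-orders. By Friedman's theorem, it omits all indices of orders with a hyperarithmetic descending sequence. This contradicts Harrington's theorem. ∎

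## 7. Prescribing the side

The problem $\mathsf{FindHS}_{\Sigma^0_1}$ is not dense, because the given open set may also be avoided. Let $\chi_{\Pi^1_1}$ be the problem of deciding whether a tree is well-founded. Marcone and Valenti [MV] proved that $\mathsf{FindHS}_{\Sigma^0_1}$ solves any finite number of instances of $\chi_{\Pi^1_1}$. They left open whether it solves the parallelization $\widehat{\chi_{\Pi^1_1}}$, that is, the hyperjump.

It does. The proof combines Solovay's construction above with the familiar coding of a real by its initial segments. Let $\Pi^1_1\text{-}\mathsf C_{\omega^\omega}$ be the problem of finding a member of a nonempty coanalytic set.

**Proposition 11.** $\mathsf{FindHS}_{\Sigma^0_1}\equiv_W\Pi^1_1\text{-}\mathsf C_{\omega^\omega}$. In particular, $\widehat{\chi_{\Pi^1_1}}\le_W\mathsf{FindHS}_{\Sigma^0_1}$.

*Proof.* Landing in an open set is a $\Pi^1_1$ condition, uniformly in its code. This gives the reduction from left to right.

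Conversely, from a code for a nonempty coanalytic set $A$ we can compute a tree $U$ on $\omega\times\omega$ such that $z\in A$ if and only if
$$U(z)=\{\sigma:(z{\upharpoonright}|\sigma|,\sigma)\in U\}$$
is well-founded. Fix a computable bijection $k\mapsto\nu_k$ from $\omega$ to $\omega^{<\omega}$ in which proper initial segments have smaller indices. Let $P$ consist of the sets $\{y_0<y_1<\cdots\}$ such that, for some $n\ge1$:

- $\nu_{y_j}$ is a proper initial segment of $\nu_{y_{j+1}}$ for every $j<n$; and
- no $\sigma\in\omega^n$ with $\sigma(j)\le y_j$ for all $j<n$ satisfies $(\nu_{y_n}{\upharpoonright}n,\sigma)\in U$.

The set $P$ is open, and a code for it is computable from $U$.

Let $z\in A$, and let $H_z$ be the set of indices of initial segments of $z$. For $Y\in[H_z]^\omega$, the part of $U(z)$ bounded by the enumeration of $Y$ is finite, by König's lemma. So $Y\in P$. Thus $H_z$ lands in $P$, and $P$ is a valid instance.

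Now let $H$ be any set that lands in $P$. Any two elements $a<b$ of $H$ are the first two elements of some $Y\in[H]^\omega$, so $\nu_b$ properly extends $\nu_a$. Hence $H$ uniformly computes the real $z=\bigcup_{k\in H}\nu_k$. If $U(z)$ had a path $w$, then any $Y\in[H]^\omega$ with $y_j\ge w(j)$ for all $j$ would lie outside $P$. So $z\in A$, which completes the reduction.

For the last assertion, let trees $T_0,T_1,\dots$ be given. Consider the sequences $(b_n,w_n)_{n\in\omega}$ such that, for each $n$, either $b_n=1$ and $T_n$ is well-founded, or $b_n=0$ and $w_n$ is a path through $T_n$. They form a nonempty set that is uniformly $\Pi^1_1$ in the trees. Any member of it tells us which $T_n$ are well-founded. ∎
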